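\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bt}{\mathbf t}
\newcommand{\bn}{\mathbf n}
\newcommand{\bm}{\mathbf m}
\newcommand{\bj}{\mathbf j}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\bY}{\mathbf Y}
\newcommand{\pp}{{\langle p\rangle}}

\begin{document}

\title[On vanishing coefficients: a short proof]{On vanishing coefficients of algebraic power series: a short proof of the Adamczewski--Bell theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adamczewski and Bell proved that the vanishing coefficients of a multivariate algebraic power series over an arbitrary field of characteristic $p$ are indexed by a $p$-automatic set. We give a short and self-contained proof. It rests on a single degree count, in which the generators of the ring of coefficients, the variables, and the series itself all play the same role. Neither Christol's theorem nor Derksen's finiteness result is used. The same count yields an algorithm that constructs the automaton.
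\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

In characteristic zero, the zeros of a linear recurrence form, up to a finite set, a finite union of arithmetic progressions. This is the Skolem--Mahler--Lech theorem. Lech \cite{Lech} observed that it fails in characteristic $p>0$: the sequence $(1+x)^n-x^n-1$, with values in $\F_p(x)$, vanishes exactly when $n$ is a power of $p$. This set can still be recognized by a finite automaton reading base-$p$ digits, and Derksen \cite{Der} showed that the same is true for every linear recurrence over a field of characteristic $p$. Automata also occur in an older theorem of Christol \cite{Chr,CKMR}, extended to several variables by Salon \cite{Sal}: over a \emph{finite} field of characteristic $p$, the algebraic power series are those whose coefficients form a $p$-automatic sequence.

Adamczewski and Bell \cite[Theorem 1.4]{AB} found a statement containing both the automaticity theorem of Derksen and the harder half of Christol's theorem. Write $\bt=(t_1,\ldots,t_d)$ and $\bt^\bn=t_1^{n_1}\cdots t_d^{n_d}$. For a power series $f=\sum_{\bn\in\N^d}a(\bn)\bt^\bn$, put
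\[
\cZ(f):=\{\bn\in\N^d \mid a(\bn)=0\}\,.
\]

\begin{thm}[Adamczewski--Bell]\label{thm:main}
If $K$ is any field of characteristic $p>0$ and $f\in K[[\bt]]$ is algebraic over $K(\bt)$, then $\cZ(f)$ is a $p$-automatic subset of $\N^d$.
\end{thm}

The purpose of this note is to give a simpler proof of Theorem \ref{thm:main}. We know of two earlier ones.

\begin{itemize}
\item[$\bullet$] The original proof has two finiteness arguments. Following \cite{DL,Har,SW}, it first places $f$ in a finite-dimensional vector space, over a perfect field, that is stable under the Cartier operators. It then descends to a finitely generated field and controls the scalars by a separate result of Derksen \cite[Proposition 5.2]{Der}.

\medskip

\item[$\bullet$] Kedlaya \cite[Theorem 12.2]{Ked} gave a short alternative proof, which is the closest to ours. He reduces to a finite ground field by turning the transcendental parameters in the coefficients into additional variables of the series. The multivariate Christol theorem, that is, the case of Theorem \ref{thm:main} where $K$ is finite, then applies. The additional indices are removed by a closure property of regular languages.
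\end{itemize}

The recent work of Dong and Shafrir \cite{DS} goes in another direction. It allows rings of coefficients, but treats only a special class of rational series.

\medskip

We keep Kedlaya's idea of treating parameters like variables. Our point is that they need not \emph{be} variables: the degree count behind Christol's theorem works for any generators of a ring, whatever relations they satisfy. We apply it once, to the ring generated by the coefficients, the variables and the series itself. This directly produces a finite set of power series stable under suitable Cartier operators (Proposition \ref{prop:finite}). That one step replaces both finiteness arguments of \cite{AB}. Compared with \cite{Ked}, it removes the reduction to algebraically independent parameters, the appeal to Christol's theorem, and the elimination of indices.

The individual tools are known. Linear relations between $f,f^p,f^{p^2},\ldots$ are used in \cite{CKMR}, and the induction in Lemma \ref{lem:ring} is a variant of the one in \cite[Lemma 6.3]{AB}. The maps $\pi_i$ of Lemma \ref{lem:proj}, up to scaling, and the use of intersections of zero sets as states come from \cite{Der,AB}. Multiplying by the $(p-1)$th power of a denominator is the classical way of handling rational series (see the introduction of \cite{ABC}). That Cartier-type maps contract degrees on finitely generated algebras was observed by Anderson \cite{And}; see also \cite[Section 9.2]{BS}. Our contribution is to combine these tools so that one count suffices.

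\medskip

The proof also gives a quick construction of the automaton, whose computability was established in \cite[Theorem 1.5]{AB}. Here we say that a field $K$ is \emph{explicitly given} if it is presented as a finite extension of a rational function field over $\F_p$, by a basis and a multiplication table. Every finitely generated field of characteristic $p$ has such a presentation.

\begin{thm}[Adamczewski--Bell]\label{thm:eff}
Suppose that $K$ is explicitly given and that $f\in K[[\bt]]$ is specified by a nonzero polynomial $P\in K[\bt][X]$ with $P(f)=0$, together with a procedure returning the coefficients of $f$. Then an automaton recognizing $\cZ(f)$ can be computed. In particular, one can decide whether $\cZ(f)$ is empty and whether it is finite, and list its elements in the latter case.
\end{thm}

Section \ref{sec:automata} contains the little that we need about automata. Theorem \ref{thm:main} is proved in Section \ref{sec:proof} and Theorem \ref{thm:eff} in Section \ref{sec:eff}. Section \ref{sec:remarks} gives a bound on the number of states and an example.

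\section{Background on automatic sets}\label{sec:automata}

Put $\Sigma_p:=\{0,\ldots,p-1\}$. Every $\bn\in\N^d$ has a base-$p$ expansion $\bn=\bj_0+p\bj_1+\cdots+p^{k-1}\bj_{k-1}$, with digits in $\Sigma_p^d$.

\begin{defn}
A set $S\subseteq\N^d$ is \emph{$p$-automatic} if some finite automaton, on reading the digits $\bj_0,\ldots,\bj_{k-1}$ of $\bn$, accepts exactly when $\bn\in S$.
\end{defn}

Reading the digits in the opposite order gives the same notion, because the reversal of a regular language is regular \cite[Corollary 4.3.5]{AS}. For $S\subseteq\N^d$ and $\bj\in\Sigma_p^d$, we write
\[
S_\bj:=\{\bn\in\N^d\mid p\bn+\bj\in S\}\,.
\]
We use the easy half of the criterion of Eilenberg and Salon (see \cite{AS,Sal}).

\begin{lem}\label{lem:auto}
Let $\mathcal X$ be a finite family of subsets of $\N^d$ such that $S_\bj\in\mathcal X$ whenever $S\in\mathcal X$ and $\bj\in\Sigma_p^d$. Then every member of $\mathcal X$ is $p$-automatic.
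\end{lem}

\begin{proof}
Take $\mathcal X$ as the set of states, let the digit $\bj$ lead from $S$ to $S_\bj$, and let a state be accepting if it contains $\mathbf 0$. Starting from $S$ and reading the $k$ digits of $\bn$, we reach $\{\bn'\mid p^k\bn'+\bn\in S\}$. This state is accepting exactly when $\bn\in S$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

We write $|\bn|$ for the sum of the entries of a multi-index $\bn$. The first lemma provides an equation and a finitely generated ring of coefficients.

\begin{lem}\label{lem:ring}
Let $f$ be as in Theorem \ref{thm:main}. There are an integer $\nu\geq0$ and a finitely generated $\F_p$-algebra $R\subseteq K$ such that $F:=f^{p^\nu}$ lies in $R[[\bt]]$ and satisfies
\begin{equation}\label{eq:BF}
BF=Q(F^p)
\end{equation}
for some nonzero $B\in R[\bt]$ and some $Q\in R[\bt][X]$.
\end{lem}

\begin{proof}
As $f$ is algebraic, the series $f,f^p,f^{p^2},\ldots$ satisfy a nontrivial linear relation over $K[\bt]$. If $F=f^{p^\nu}$ is the first of them with a nonzero coefficient, the relation has the form \eqref{eq:BF}, with $B\neq0$ and $Q$ defined over $K$.

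Order $\N^d$ by total degree and then lexicographically. This is a well-ordering $\prec$ compatible with addition. Let $\lambda\bt^\bm$ be the least nonzero term of $B$, and write $F=\sum b(\bn)\bt^\bn$. Let $R$ be generated by $\lambda^{-1}$, the coefficients of $B$ and $Q$, and the $b(\bn)$ with $|\bn|\leq|\bm|$.

We show by induction that every $b(\bn)$ lies in $R$. Suppose that $|\bn|>|\bm|$ and that $b(\bn')\in R$ for all $\bn'\prec\bn$. Compare the coefficients of $\bt^{\bm+\bn}$ in \eqref{eq:BF}. On the left we find $\lambda b(\bn)$ plus an $R$-linear combination of the $b(\bn')$ with $\bn'\prec\bn$. On the right we find a polynomial over $R$ in those $b(\bn')$ for which $p|\bn'|\leq|\bm|+|\bn|<2|\bn|$, and these indices also satisfy $\bn'\prec\bn$. Hence $\lambda b(\bn)\in R$, and so $b(\bn)\in R$.
\end{proof}

The second lemma provides a substitute for $p$th roots in $R$. For a field $L$ of characteristic $p$, we write $L^\pp$ for its subfield of $p$th powers.

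\begin{lem}\label{lem:proj}
Let $R$ be an integral domain generated as an $\F_p$-algebra by $x_1,\ldots,x_r$. There are additive maps $\pi_1,\ldots,\pi_s:R\to R$, whose only common zero is $0$, such that $\pi_i(u^pv)=u\,\pi_i(v)$ for all $u,v\in R$.
\end{lem}

\begin{proof}
Every element of $R$ is a sum of terms $u^p\bx^\rho$ with $u\in R$ and $\rho\in\Sigma_p^r$. Since $u/v=v^{-p}uv^{p-1}$, these finitely many monomials $\bx^\rho$ span the fraction field $L$ of $R$ over $L^\pp$. Choose a basis $h_1,\ldots,h_s$ of $L$ over $L^\pp$, and define $\pi_i:L\to L$ by $v=\sum_i\pi_i(v)^ph_i$. These maps are additive, have no common zero but $0$, and satisfy the required identity.

All three properties persist if we multiply the maps by a nonzero element of $R$. We may therefore assume that the finitely many values $\pi_i(\bx^\rho)$ lie in $R$. Then $\pi_i(u^p\bx^\rho)=u\,\pi_i(\bx^\rho)\in R$ for $u\in R$, whence $\pi_i(R)\subseteq R$.
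\end{proof}

From now on, $F$, $R$, $B$, $Q$ and the $\pi_i$ are as in these two lemmas. For $1\leq i\leq s$ and $\bj\in\Sigma_p^d$, define the \emph{Cartier operator} $E_{i,\bj}$ on $R[[\bt]]$ by
\[
E_{i,\bj}\Big(\sum_\bn g_\bn\bt^\bn\Big):=\sum_\bn\pi_i(g_{p\bn+\bj})\,\bt^\bn\,.
\]
Each of these finitely many operators $E$ is additive, maps $R[\bt]$ into itself, and satisfies
\begin{equation}\label{eq:semi}
E(h^pg)=h\,E(g)\qquad(g,h\in R[[\bt]])\,.
\end{equation}
Indeed, the coefficient of $\bt^{p\bn+\bj}$ in $h^pg$ is $\sum_{\bn'+\bn''=\bn}h_{\bn'}^p\,g_{p\bn''+\bj}$. Since $0$ is the only common zero of the $\pi_i$, we also have
\begin{equation}\label{eq:zero}
\cZ(g)_\bj=\bigcap_{i=1}^s\cZ\big(E_{i,\bj}(g)\big)\,.
\end{equation}

We come to the degree count.

\begin{prop}\label{prop:finite}
The series $F$ belongs to a finite set $V\subseteq R[[\bt]]$ that is stable under all the Cartier operators.
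\end{prop}

\begin{proof}
The ring $A:=R[\bt,F]$ is generated over $\F_p$ by
\[
\by=(y_1,\ldots,y_N):=(x_1,\ldots,x_r,t_1,\ldots,t_d,F)\,.
\]
Let $A_k$ be the $\F_p$-span of the monomials $\by^\alpha$ with $|\alpha|\leq k$. The sets $A_k$ are finite, they increase with $k$, and their union is $A$.

By \eqref{eq:BF}, we have $B^{p-1}F^k=B^{p-1-k}Q(F^p)^k$ for $0\leq k\leq p-1$. So for $\rho\in\Sigma_p^N$, the series $B^{p-1}\by^\rho$ is a finite sum $\sum_\ell P_\ell F^{p\ell}$ with $P_\ell\in R[\bt]$. By \eqref{eq:semi}, a Cartier operator $E$ sends it to $\sum_\ell E(P_\ell)F^\ell$, which lies in $A$. There are only finitely many pairs $(E,\rho)$, so we can fix an integer $c$ such that $A_c$ contains $BF$ and all the series $E(B^{p-1}\by^\rho)$.

Now let $|\alpha|\leq 2c$, and write $\alpha=p\beta+\rho$ with $\beta\in\N^N$ and $\rho\in\Sigma_p^N$. Then $|\beta|\leq c$, and \eqref{eq:semi} gives
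\begin{equation}\label{eq:count}
E(B^{p-1}\by^\alpha)=\by^\beta\,E(B^{p-1}\by^\rho)\in A_{2c}\,.
\end{equation}
Thus $E(B^{p-1}A_{2c})\subseteq A_{2c}$. We put
\[
V:=\{g\in R[[\bt]]\mid Bg\in A_{2c}\}\,.
\]
This set contains $F$, and it is finite because multiplication by $B$ is injective. For $g\in V$ we have
\[
B\,E(g)=E(B^{p-1}\cdot Bg)\in A_{2c}\,,
\]
so that $E(g)\in V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\mathcal X$ be the finite family of all sets $\bigcap_{g\in W}\cZ(g)$ with $W\subseteq V$. It contains $\cZ(F)$. By \eqref{eq:zero} and Proposition \ref{prop:finite}, it is stable under each map $S\mapsto S_\bj$. The coefficient of $\bt^{p^\nu\bn}$ in $F$ is $a(\bn)^{p^\nu}$, so $\cZ(f)$ is obtained from $\cZ(F)$ by applying the map $S\mapsto S_{\mathbf 0}$ exactly $\nu$ times. Hence $\cZ(f)\in\mathcal X$, and Lemma \ref{lem:auto} shows that it is $p$-automatic.
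\end{proof}

\section{Proof of Theorem \ref{thm:eff}}\label{sec:eff}

In \cite[Sections 7 and 8]{AB}, the automaton is found by bounding its size and then testing all candidates. Here its transitions can be read off from \eqref{eq:count}.

\begin{proof}[Proof of Theorem \ref{thm:eff}]
Let $(w_\ell)$ be the given basis of $K$ over the rational function field $K_0=\F_p(\bz)$.

\medskip

\noindent{\bf Step 1.} We compute the data of Lemma \ref{lem:ring}. If $P$ has degree $D$ in $X$, the remainders of $X,X^p,\ldots,X^{p^D}$ modulo $P$ are linearly dependent over $K(\bt)$. Linear algebra finds a relation, and hence $\nu$, $B$ and $Q$. The proof of the lemma then lists generators of $R$. We add the entries of $\bz$ and the $w_\ell$ to this list. The conclusion of the lemma still holds, and $R$ now has fraction field $K$.

\medskip

\noindent{\bf Step 2.} We compute the maps of Lemma \ref{lem:proj}. The products $\bz^\sigma w_\ell$, where $\sigma$ has entries in $\Sigma_p$, form a basis of $K$ over $K_0^\pp$. Coordinates in this basis are computable: make the denominators $p$th powers, and sort the exponents in the numerators modulo $p$. For $h\in K$, the space $K^\pp h$ is spanned over $K_0^\pp$ by the elements $w_\ell^ph$. Linear algebra over $K_0^\pp$ therefore finds a basis $(h_i)$ of $K$ over $K^\pp$, and expresses any $v\in K$ as
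\[
v=\sum_{i,\ell}\gamma_{i,\ell}^p\,w_\ell^p\,h_i=\sum_i\Big(\sum_\ell\gamma_{i,\ell}w_\ell\Big)^ph_i\qquad(\gamma_{i,\ell}\in K_0)\,.
\]
This gives $\pi_i(v)$. After scaling by a common denominator in $\F_p[\bz]$, the values $\pi_i(\bx^\rho)$ are explicit polynomials in the generators of $R$.

\medskip

\noindent{\bf Step 3.} We build the automaton. Let $\bY=(Y_1,\ldots,Y_N)$ be indeterminates. By Steps 1 and 2, the proof of Proposition \ref{prop:finite} yields explicit polynomials $U_0$ and $T_{E,\rho}$ in $\F_p[\bY]$ with
\[
U_0(\by)=BF\qquad\text{and}\qquad T_{E,\rho}(\by)=E(B^{p-1}\by^\rho)\,.
\]
Let $c\geq0$ bound their degrees, and let $\mathcal P$ be the finite set of polynomials in $\F_p[\bY]$ of degree at most $2c$. Define $\F_p$-linear maps $\widetilde E:\mathcal P\to\mathcal P$ by
\[
\widetilde E(\bY^{p\beta+\rho}):=\bY^\beta\,T_{E,\rho}\,.
\]
Say that $U\in\mathcal P$ \emph{represents} $g\in R[[\bt]]$ if $U(\by)=Bg$. In that case $\widetilde E(U)$ represents $E(g)$, by \eqref{eq:count} and \eqref{eq:semi}. Moreover, with $\lambda\bt^\bm$ the least term of $B$, the coefficient of $\bt^\bm$ in $U(\by)$ is $\lambda$ times the constant term of $g$.

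The states of the automaton are the subsets $\mathcal U$ of $\mathcal P$. The digit $\bj$ leads from $\mathcal U$ to
\[
\{\widetilde E_{i,\bj}(U)\mid U\in\mathcal U,\ 1\leq i\leq s\}\,.
\]
A state $\mathcal U$ is accepting if the coefficient of $\bt^\bm$ in $U(\by)$ is zero for every $U\in\mathcal U$. This can be tested from finitely many coefficients of $f$.

Suppose that the elements of $\mathcal U$ represent the series in a set $W$. By \eqref{eq:zero} and induction on the number of digits, the automaton started at $\mathcal U$ recognizes $\bigcap_{g\in W}\cZ(g)$. Started at $\{U_0\}$, it thus recognizes $\cZ(F)$. Started at the state reached from $\{U_0\}$ after $\nu$ zero digits, it recognizes $\cZ(f)$.

The last assertion follows by applying the usual algorithms for regular languages to the accepted words whose most significant digit is nonzero, and testing $\bn=\mathbf 0$ separately.
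\end{proof}

Theorem 1.5 of \cite{AB} also includes a test for periodicity. That test is applied to the finished automaton, so it is unaffected by the way the automaton is obtained.

\section{Concluding remarks}\label{sec:remarks}

The set $V$ of Proposition \ref{prop:finite} is an $\F_p$-vector space of dimension at most $\delta:=\binom{N+2c}{N}$. The set $\bigcap_{g\in W}\cZ(g)$ depends only on the span of $W$, and every subspace of $V$ is spanned by $\delta$ vectors. The automaton obtained in Section \ref{sec:proof} therefore has at most $p^{\delta^2}$ states.

\medskip

We close by following the proof on Lech's example with $p=2$. Take $R=\F_2[x]$, $h_1=1$ and $h_2=x$, so that $g=\sum_{i,j}h_it^jE_{i,j}(g)^2$ for every $g\in R[[t]]$. The generating series is $f=u+v+w$, where
\[
u=\frac1{1+t+xt}\,,\qquad v=\frac1{1+xt}\,,\qquad w=\frac1{1+t}\,.
\]
Each of $u,v,w$ equals its square times its denominator. Their $\F_2$-span is thus a stable set with eight elements, and
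\[
f=f^2+t\,(u+w)^2+xt\,(u+v)^2\,.
\]
By \eqref{eq:zero}, we have $2n\in\cZ(f)$ exactly when $n\in\cZ(f)$, and $2n+1\in\cZ(f)$ exactly when $n\in\cZ(u+w)\cap\cZ(u+v)=\{0\}$. As $0\notin\cZ(f)$, we recover $\cZ(f)=\{1,2,4,8,\ldots\}$.

\end{document}
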